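\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\opp}{\prec^{opp}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}

\title[The spine over all fields and in all gradings]{The spine of the $T$-graph over all fields and in all gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

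\begin{abstract}
Maclagan and Silversmith showed that, over an infinite field, the $T$-graph of $\Hilb^N(\A^2)$ contains a combinatorially defined subgraph, its spine. For edges of the spine that come from the standard grading they also found the tropicalization of a general ideal. We remove both restrictions. Each edge of the spine is realized over all fields by one ideal defined over $\Z$. In every positive grading, the matroids of a general ideal are, apart from coloops, uniform matroids or series extensions of uniform matroids by one element. They are maximal among all tropical ideals with the same Hilbert function. We also determine the tropicalization of a general ideal in every Bia{\l}ynicki-Birula cell, which gives further edges over all infinite fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field. The torus $T=\mathbb G_m^2$ acts on the Hilbert scheme $\Hilb^N(\A^2)$ by scaling the variables of $S=K[x,y]$, and its fixed points are the monomial ideals of colength $N$. These are the vertices of the $T$-graph $G_N(K)$. Two of them are adjacent when they are the limits of a one-dimensional orbit through a $K$-rational point. Altmann and Sturmfels \cite{AS} gave an algorithm for computing this graph. Hering and Maclagan \cite[Example 2.11]{HM} found that it depends on $K$; see also \cite{Silversmith}.

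Edges come from homogeneous ideals. For positive integers $a,b$, the \emph{$(a,b)$-grading} of $S$ is the grading by $\Z^2/\Z(b,-a)$. We do not require $a$ and $b$ to be coprime. When they are, this is the grading with $\deg(x)=a$ and $\deg(y)=b$. Throughout, $h$ is the Hilbert function $d\mapsto\dim_K(S/I)_d$ of some homogeneous ideal $I$ of finite colength $N$. The homogeneous ideals with Hilbert function $h$ form a multigraded Hilbert scheme $\Hilb^h_S$ \cite{HS}, which is smooth and irreducible by \cite[Theorem 1]{Evain} and \cite[Theorem 1.1]{MSmith}. Among its monomial ideals are two extreme ones, the \emph{lex-least} ideal $M^-$ and the \emph{lex-most} ideal $M^+$.

\begin{definition}[\cite{MSil}]
The \emph{spine} $G_N^*$ has the same vertices as $G_N(K)$. Its edges are the pairs $M^-\neq M^+$ obtained as $h$ and the coprime pair $(a,b)$ vary.
\end{definition}

Maclagan and Silversmith \cite[Theorem 1.2]{MSil} proved that $G_N^*\subseteq G_N(K)$ for infinite $K$. Their proof picks a point in an open subset of affine space, and they left the case of finite fields open \cite[\S3.4]{MSil}. Our first theorem settles this case by an explicit construction. Write $\prec$ for the lexicographic order with $x\prec y$, and $\opp$ for the other lexicographic order.

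\begin{theorem}\label{t:spine}
For every $(a,b)$-grading and every $h$ there is a homogeneous ideal of $\Z[x,y]$ whose extension $I$ to any field $K$ satisfies $\inn_\prec(I)=M^-$ and $\inn_{\opp}(I)=M^+$. In particular, $G_N^*$ is a subgraph of $G_N(K)$ for every field $K$.
\end{theorem}

Our second result concerns tropical ideals, in the sense of \cite{MR}. A homogeneous ideal $I$ gives a matroid $\cM(I_d)$ on the set $\Mon_d$ of monomials of degree $d$, whose bases are the monomial bases of $(S/I)_d$. The collection of these matroids is the \emph{tropicalization} of $I$. By \cite[Theorem 1.3]{MSil}, all of them are uniform when $(a,b)=(1,1)$ and $I\in\Hilb^h_S$ is general. Examples in \cite[\S3.5]{MSil} show that this is false in other gradings, even after loops and coloops are deleted. We give the answer for all gradings.

Order $\Mon_d$ by $\prec$. The \emph{window} $W_d$ is the smallest interval of $\Mon_d$ that contains the monomials of both $M^-_d$ and $M^+_d$. We call $d$ \emph{special} if there is a monomial $m$ such that, for $d'=d-\deg(m)$, we have $\dim M^-_{d'}=\dim M^-_d-1>0$, and $mW_{d'}$ is obtained from $W_d$ by deleting its two ends. Section~\ref{s:spine} explains how to read these data directly from $h$.

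\begin{theorem}\label{t:tropical}
Fix any field, any $(a,b)$-grading, and any $h$.
\begin{enumerate}
\item For a general ideal $I\in\Hilb^h_S$ and every degree $d$, a set of $h(d)$ monomials in $\Mon_d$ is a basis of $\cM(I_d)$ if and only if it contains $\Mon_d\setminus W_d$ and, when $d$ is special, at least one end of $W_d$. If $K$ is infinite, some $K$-rational $I$ has these matroids.
\item Every basis of every tropical ideal with Hilbert function $h$, whether realizable or not, has this form.
\end{enumerate}
\end{theorem}

So the restriction of $\cM(I_d)$ to the window is uniform, except that in special degrees the two ends are in series. For $(a,b)=(1,1)$ we recover the theorem of \cite{MSil}; see Proposition~\ref{p:occur}. Part (2) was observed for one example in \cite[\S3.5]{MSil}. The statement about rational points, unlike Theorem~\ref{t:spine}, fails over every finite field. For the standard grading, Proposition~\ref{p:finite} gives a sufficient bound on $|K|$ that is sharp for infinitely many fields.

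Our third result goes beyond the spine. For a monomial ideal $M\in\Hilb^h_S$, let $C_\prec(M)=\{I\in\Hilb^h_S:\inn_\prec(I)=M\}$ be its Bia{\l}ynicki-Birula cell. The \emph{edge-scheme} $E(M,M')$ is $C_\prec(M)\cap C_{\opp}(M')$. For $M\ne M'$, a $K$-rational point of it gives an edge of $G_N(K)$ \cite[\S2]{HM}. Maclagan and Silversmith \cite[\S3.4]{MSil} ask for the matroids of a general point of an irreducible edge-scheme. We answer this for all edge-schemes that are dense in a cell; we do not treat the others.

\begin{theorem}\label{t:cell}
Fix any field, any $(a,b)$-grading, and any monomial ideal $M\in\Hilb^h_S$. For a degree $d$, let $F_1\subset\dots\subset F_g$ be the chain of intervals of $\Mon_d$ in Definition~\ref{d:chain}, where $g=\dim M_d$. For a general $I\in C_\prec(M)$, a set $E\subseteq\Mon_d$ is independent in $\cM(I_d)$ if and only if
\begin{equation}\label{e:nested}
|F_s\setminus E|\geq s\qquad\text{for }1\le s\le g.
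\end{equation}
The ideal $M^\sharp=\inn_{\opp}(I)$ does not depend on $K$. If $M\neq M^+$, then $M$ and $M^\sharp$ are adjacent in $G_N(K)$ for every infinite field $K$.
\end{theorem}

The paper is organized as follows. In Section~\ref{s:spine} we study windows and prove Theorem~\ref{t:spine}. Section~\ref{s:tropical} contains the proof of Theorem~\ref{t:tropical}, and Section~\ref{s:cell} that of Theorem~\ref{t:cell}.

\section{The spine over an arbitrary field}\label{s:spine}

In this section we construct the ideal of Theorem~\ref{t:spine}.

For monomial ideals $M,M'\in\Hilb^h_S$, write $M\preceq M'$ if in each degree there is a bijection from the monomials of $M$ to those of $M'$ that never increases the exponent of $y$. By definition, $M^-$ and $M^+$ are the least and greatest elements of this poset. Their existence is due to Evain \cite[Theorem 19]{Evain}, and to Maclagan and Smith \cite[Proposition 3.12]{MSmith} for general gradings. It will also follow from Proposition~\ref{p:construction}.

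\subsection{Windows}

We index degrees by points of $\Z^2$, so that multiplication by a monomial becomes an inclusion.

\begin{notation}
Set $\cc=(b,-a)$ and $z=y^a/x^b$. Let $e_1,e_2$ be the standard basis of $\Z^2$, let $e=e_1+e_2$, and order $\Z^2$ coordinatewise. A point $p=(u,v)\in\Z^2$ also stands for its class modulo $\cc$. The monomials of degree $p$ are the $x^uy^vz^i$ with $-v/a\le i\le u/b$, and we label them by the integers $i$. The labels increase with $\prec$. We write $[i,j]$ for an interval of integers, and $[i,j]^\circ=[i+1,j-1]$.
\end{notation}

For a homogeneous ideal $I$, put $V_p=x^{-u}y^{-v}I_p\subseteq K[z^{\pm1}]$. A family of subspaces $(V_p)$ comes from a homogeneous ideal exactly when
\begin{equation}\label{e:ideal}
\begin{gathered}
\text{all exponents $i$ occurring in $V_{(u,v)}$ satisfy }-v/a\le i\le u/b,\\
V_{p+\cc}=zV_p,\qquad\text{and}\qquad V_p\subseteq V_q\ \text{ for }p\le q.
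\end{gathered}
\end{equation}
For $I\in\Hilb^h_S$, the dimension $g(p)=\dim V_p=\dim S_p-h(p)$ depends only on $h$. It is nondecreasing, and $g(p+\cc)=g(p)$. Let $D=\{p:g(p)>0\}$.

\begin{definition}
Define $\sigma,\tau:D\to D$ by
\begin{align*}
\sigma(p)&=\begin{cases}p-e_1&\text{if }g(p-e_1)=g(p),\\ p+e_2&\text{otherwise,}\end{cases}\\
\tau(p)&=\begin{cases}p-e_2&\text{if }g(p-e_2)=g(p),\\ p+e_1&\text{otherwise.}\end{cases}
\end{align*}
The \emph{$\sigma$-walk} from $p$ is $p,\sigma(p),\sigma^2(p),\dots$, and likewise for $\tau$. Let $\beta(p)$ be the minimum of $\lfloor u/b\rfloor$ over the points $(u,v)$ of the $\sigma$-walk from $p$. Let $\alpha(p)$ be the maximum of $\lceil -v/a\rceil$ over the points of the $\tau$-walk from $p$. We set
\[
W(p)=[\alpha(p),\beta(p)],\qquad \ell(p)=|W(p)|-g(p).
\]
\end{definition}

These walks were suggested by the work of Loehr and Warrington \cite{LW}, who encode partitions by Eulerian tours of a graph on a cylinder.

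For every $I\in\Hilb^h_S$, both $V_{\sigma(p)}$ and $V_{\tau(p)}$ contain $V_p$. So $g$ is nondecreasing along both walks, and by \eqref{e:ideal},
\begin{equation}\label{e:support}
V_p\text{ is supported in }W(p)\text{ for all }I\in\Hilb^h_S\text{ and }p\in D.
\end{equation}
In particular $\alpha(p)$ and $\beta(p)$ are finite, and $0\le\ell(p)\le h(p)$. Since $u$ never increases along a $\sigma$-walk, $\beta$ is constant along it. Similarly, $\alpha$ is constant along a $\tau$-walk. We also have $W(p+\cc)=W(p)+1$. Finally, each $\sigma$-step lowers $u-v$ by one, and each $\tau$-step raises it by one.

\begin{lemma}\label{l:window}
Let $p\in D$.
\begin{enumerate}
\item If $p\le q$, then $W(p)\subseteq W(q)$, with equality if $g(p)=g(q)$.
\item We have $\beta(p+e)\le\beta(p)+1$ and $\alpha(p+e)\geq\alpha(p)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging $x$ and $y$ exchanges $\sigma$ with $\tau$, and $\beta$ with $-\alpha$, so it is enough to treat $\beta$.

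(1) We claim that some point of the $\sigma$-walk from $p$ is $\le\sigma(q)$. The point $p$ itself works, unless $\sigma(q)=q-e_1$ and $p$ is in the column of $q$. In that case the walk from $p$ climbs this column until it turns left, which happens at $q$ or earlier. This proves the claim. By induction, each point of the walk from $q$ is $\geq$ some point of the walk from $p$. Hence $\beta(p)\le\beta(q)$.

Now suppose $g(p)=g(q)$. We may assume $q=p+e_i$. If $i=1$, then $\sigma(q)=p$. If $i=2$, then either $\sigma(p)=q$, or $g(p-e_1)=g(p)$. In the second case $g(q-e_1)$ has this value too, so both walks move left and we are in the same situation again. A walk moves left only finitely often, so the two walks merge. Thus $\beta(p)=\beta(q)$.

(2) Comparing values of $u-v$ shows that $\sigma^{a+b}(p+\cc)=p+te$ for some integer $t$. At this point $\beta$ takes the value $\beta(p)+1$, so $t\geq1$ by (1). Therefore $\beta(p+e)\le\beta(p+te)=\beta(p)+1$.
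\end{proof}

\subsection{Special degrees}

\begin{definition}\label{d:special}
A point $q\in D$ is \emph{special} if there is $p\in D$, called a \emph{witness}, with $p\le q$, $g(p)=g(q)-1$, and $W(p)=W(q)^\circ$. We set $k(q)=\ell(q)-1$ if $q$ is special, and $k(q)=\ell(q)$ otherwise.
\end{definition}

A witness has $\ell(p)=\ell(q)-1$, so $k(q)\geq0$ in all cases. The next lemma determines the windows next to a special degree.

\begin{lemma}\label{l:special}
Let $q$ be special.
\begin{enumerate}
\item Every $q'\in D$ with $g(q')=g(q)$ and $W(q')=W(q)$ is special.
\item For $i=1,2$ we have $q-e_i\in D$, and either $g(q-e_i)=g(q)$ or $W(q-e_i)=W(q)^\circ$.
\item We have $W(q+e)=W(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $n=g(q)$ and $W(q)=[\alpha_0,\beta_0]$. Let $p$ be a witness, and let $C$ be the set of points $q'$ as in (1).

Fix $q'\in C$. One of the two walks from $p$ contains a point $p'=q'-te$ with $t\in\Z$. Then $\beta(p')=\beta_0-1$ or $\alpha(p')=\alpha_0+1$, so $W(p')\not\supseteq W(q')$. Lemma~\ref{l:window}(1) gives $t\geq1$ and $g(p')<n$. Along the walk $g$ is nondecreasing and starts at $n-1$, so it is constant between $p$ and $p'$. Hence so is $W$. Thus $p'$ is a witness for $q'$, which proves (1). Since $p'\le q'-e_i\le q'$, the value $g(q'-e_i)$ is $n$ or $n-1$, and in the latter case $W(q'-e_i)=W(p')$. This proves (2) at every point of $C$.

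For (3), call $q'\in C$ \emph{bad} if $\beta(q'+e)>\beta_0$. We claim that if $q'$ is bad, then so is $q'+e_1$ or $q'-e_2$. If $g(q'+e_1)=n$, then $q'+e_1$ lies in $C$ and is bad, by Lemma~\ref{l:window}(1). Otherwise $\sigma(q'+e_1)=q'+e$, so $\beta(q'+e_1)>\beta_0$. As $q'+e_1=(q'-e_2)+e$ and $q'-e_2\in D$, Lemma~\ref{l:window}(2) gives $\beta(q'-e_2)\geq\beta_0$. By (2), the point $q'-e_2$ then lies in $C$, and it is bad.

A bad point therefore starts an infinite path in $C$ with steps $e_1$ and $-e_2$. Points $(u,v)$ of $C$ have $v\geq-a\alpha_0$, so eventually all steps are $e_1$. Thus $C$ contains two points $q''$ and $q''+be_1$. But $q''+be_1\geq q''+\cc$, so $\beta(q''+be_1)\geq\beta_0+1$, a contradiction. Hence $\beta(q+e)=\beta_0$. By symmetry, $\alpha(q+e)=\alpha_0$.
\end{proof}

\begin{lemma}\label{l:monotone}
If $p\in D$ and $p\le q$, then $k(q)\le k(p)$.
\end{lemma}

\begin{proof}
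We may assume $q=p+e_i$, so that $W(p)\subseteq W(q)\subseteq W(p+e)$. If $g(q)=g(p)$, then the windows agree, and $k(q)=k(p)$ by Lemma~\ref{l:special}(1).

Suppose $g(q)>g(p)$. If $p$ is special, then $W(q)=W(p)$ by Lemma~\ref{l:special}(3), so $k(q)\le\ell(q)\le\ell(p)-1=k(p)$. If $p$ is not special, then Lemma~\ref{l:window}(2) gives $\ell(q)\le\ell(p)+1$, with equality only when $p$ is a witness for $q$. So $k(q)\le\ell(p)=k(p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:spine}}

Let $\bt=(t_0,t_1,\dots)$ be a sequence in $K^*$, with repetitions allowed, and put $P_k=(z-t_1)\cdots(z-t_k)$. For $p\notin D$ set $V_p(\bt)=0$. For $p\in D$, let $V_p(\bt)$ be the space of Laurent polynomials $f=\sum_{i\in W(p)}f_iz^i$ such that
\begin{equation}\label{e:construction}
P_{k(p)}\text{ divides }f,\qquad\text{and}\qquad f_{\beta(p)}=t_0f_{\alpha(p)}\ \text{ if $p$ is special.}
\end{equation}

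\begin{proposition}\label{p:construction}
The spaces $V_p(\bt)$ come from an ideal $I(\bt)\in\Hilb^h_S$ with $\inn_\prec I(\bt)=M^-$ and $\inn_{\opp}I(\bt)=M^+$. For $p\in D$, the monomials of $M^-_p$ are the $g(p)$ largest elements of $W(p)$, and those of $M^+_p$ are the $g(p)$ smallest.
\end{proposition}

\begin{proof}
The first two conditions of \eqref{e:ideal} follow from the definitions. For the third, let $p\in D$ and $q=p+e_i$. We have $W(p)\subseteq W(q)$, and $P_{k(q)}$ divides $P_{k(p)}$ by Lemma~\ref{l:monotone}. Suppose $q$ is special. By Lemma~\ref{l:special}, either $p$ is special with the same window, or $W(p)=W(q)^\circ$. In both cases every $f\in V_p(\bt)$ satisfies $f_{\beta(q)}=t_0f_{\alpha(q)}$. So $V_p(\bt)\subseteq V_q(\bt)$, and we obtain an ideal $I(\bt)$.

Fix $p\in D$ and omit it from $\alpha,\beta,k,g$. If $p$ is not special, then $\beta-k=\alpha+g-1$, and $V_p(\bt)$ has the basis
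\[
z^iP_k\quad(\alpha\le i\le\beta-k).
\]
If $p$ is special, then $\beta-k=\alpha+g$, and $V_p(\bt)$ has the basis
\[
z^iP_k\quad(\alpha<i<\beta-k),\qquad \bigl(z^\alpha+t_0P_k(0)z^{\beta-k}\bigr)P_k.
\]
Each basis has $g$ elements, so $I(\bt)$ has Hilbert function $h$. The highest exponents of the basis elements are the $g$ largest elements of $W(p)$. As $P_k(0)\neq0$, their lowest exponents are the $g$ smallest. This describes the two initial ideals. By \eqref{e:support}, every monomial ideal in $\Hilb^h_S$ lies between them in the order $\preceq$, so they are $M^-$ and $M^+$.
\end{proof}

In particular, $W(p)$ is the window of the introduction, and the two definitions of special agree.

\begin{proof}[Proof of Theorem~\ref{t:spine}]
Take $t_i=1$ for all $i$. The bases above then have integer coefficients and do not depend on $K$. The corresponding homogeneous polynomials generate an ideal of $\Z[x,y]$ whose extension to any field is $I(\bt)$.
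\end{proof}

\begin{example}
Let $(a,b)=(2,3)$ and $M^-=\langle x^{10},x^7y,x^2y^3,xy^5,y^6\rangle$, as in \cite[\S3.5]{MSil}. Here $M^+=\langle x^9,x^5y,x^4y^3,xy^5,y^7\rangle$, so $W_{13}=\{x^5y,x^2y^3\}$ and $W_{18}=\{x^9,x^6y^2,x^3y^4,y^6\}$. Degree $18$ is special, with a witness in degree $13$, and $k=1$ in both degrees. The construction gives
\[
\langle x^2y(y^2-x^3),\ x^7y,\ xy^5,\ (y^2-x^3)(y^4-x^6)\rangle .
\]
\end{example}

\section{The tropical ideal in an arbitrary grading}\label{s:tropical}

We now show that the ideals $I(\bt)$ attain the general tropicalization.

\subsection{Tropical ideals}

We refer to \cite{Oxley} for matroids. A \emph{cycle} is a union of circuits, and the \emph{nullity} of a set is its size minus its rank. A homogeneous \emph{tropical ideal} over the Boolean semiring is a collection of matroids $\cM_d$ on the sets $\Mon_d$ such that a monomial multiple of a circuit is always a cycle \cite{MR}. Its Hilbert function sends $d$ to the rank of $\cM_d$. The matroids $\cM(I_d)$ of an ideal form a tropical ideal with the same Hilbert function as $I$.

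\subsection{Proof of Theorem~\ref{t:tropical}}

\begin{proof}[Proof of Theorem~\ref{t:tropical}(2)]
Let $(\cM_p)$ be a tropical ideal with Hilbert function $h$, so that the ground set of $\cM_p$ has nullity $g(p)$. With our labels, every cycle of $\cM_p$ is a cycle of $\cM_q$ when $p\le q$. The nullity of a set $Y$ is the number of elements that occur as the largest element of a cycle contained in $Y$, since the remaining elements form the greedy basis of $Y$. So the nullity of $Y$ in $\cM_q$ is at least its nullity in $\cM_p$.

Let $Z_p$ be the union of the circuits of $\cM_p$. It is the smallest set of nullity $g(p)$. For $p\le q$ we therefore have $Z_p\subseteq Z_q$, with equality when $g(p)=g(q)$. Hence $Z_{\sigma(p)}$ and $Z_{\tau(p)}$ contain $Z_p$, and so $Z_p\subseteq W(p)$ for $p\in D$. Every basis of $\cM_p$ thus contains all elements outside $W(p)$, together with exactly $\ell(p)$ elements of $W(p)$. For $p\notin D$ the only basis is $\Mon_p$.

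If $q$ is special with witness $p$, then $W(q)^\circ=W(p)$ has rank at most $\ell(p)=\ell(q)-1$ in $\cM_q$. So each basis of $\cM_q$ contains an end of $W(q)$.
\end{proof}

The determinants in the next proof also govern the matroids of principal ideals; see \cite{Silversmith}.

\begin{proof}[Proof of Theorem~\ref{t:tropical}(1)]
Only finitely many degrees have $h(d)>0$, and being a basis of $(S/I)_d$ is an open condition on $I$. By part (2), the ideals with the stated matroids therefore form an open subset of the irreducible variety $\Hilb^h_S$. It suffices to find a $K$-rational point of this subset when $K$ is infinite.

Take $t_1,t_2,\dots$ distinct, and let $p\in D$. By \eqref{e:construction}, $V_p(\bt)$ is the kernel of a matrix with $\ell(p)$ rows and with columns indexed by $W(p)$. The rows are $(t_i^j)_{j\in W(p)}$ for $1\le i\le k(p)$, together with $(t_0,0,\dots,0,-1)$ if $p$ is special. An $\ell(p)$-subset $E\subseteq W(p)$ forms a basis together with $\Mon_p\setminus W(p)$ exactly when the minor on the columns $E$ is nonzero.

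If $p$ is not special, this minor is $\Delta_E=\det(t_i^j)_{1\le i\le k(p),\,j\in E}$. It is a signed sum of distinct Laurent monomials in the $t_i$, so it is a nonzero Laurent polynomial in every characteristic. If $p$ is special, the minor is
\[
\pm t_0\Delta_{E\setminus\{\alpha(p)\}}\pm\Delta_{E\setminus\{\beta(p)\}},
\]
where a term is omitted if the corresponding end is not in $E$. This is a nonzero Laurent polynomial whenever $E$ contains an end. Since $K$ is infinite, we can choose $\bt$ so that none of these finitely many polynomials vanishes. Then $I(\bt)$ has the stated matroids.
\end{proof}

We can also say which of these matroids occur in a given grading.

\begin{proposition}\label{p:occur}
If $a=1$ or $b=1$, then no degree is special. If $a=b=1$, then $W(p)=\Mon_p$ for all $p\in D$. If $a,b\geq2$, then for all $n\geq2$ and $k\geq0$ some $h$ has a special degree $q$ with $g(q)=n$ and $k(q)=k$.
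\end{proposition}

\begin{proof}
Let $a=1$ and $p=(u,v)\in D$. We have $p-e_2-\cc\le p$. If $g(p-e_2)=g(p)$, then Lemma~\ref{l:window}(1) gives $\alpha(p)\le\alpha(p-e_2-\cc)=\alpha(p)-1$, which is absurd. So all $\tau$-walks are horizontal, and $\alpha(p)=-v$. By Lemma~\ref{l:special}(3), no point is special. Symmetrically, if $b=1$ then $\beta(p)=u$ and no point is special. This proves the first two statements.

For $a,b\geq2$, let $h$ be the Hilbert function of
\[
(x^b+y^a)^k\langle xy,\ x^{nb}+y^{na}\rangle+\langle x,y\rangle^R,\qquad R\gg0,
\]
and let $q=((n+k)b,0)$. Then $V_{q-e}$ is spanned by the $z^i(1+z)^k$ with $0<i<n$, and $V_q$ is spanned by these and $(1+z^n)(1+z)^k$. Each of these spaces involves the two extreme monomials of its degree. By \eqref{e:support}, $W(q)=[0,n+k]$ and $W(q-e)=W(q)^\circ$, so $q-e$ is a witness for $q$.
\end{proof}

\subsection{Discussion of finite fields}

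Call the set of ideals with the matroids of Theorem~\ref{t:tropical}(1) the \emph{open stratum}. Let $n(h)$ be the largest value of $|\Mon_d|$ over the degrees with $0<h(d)<|\Mon_d|$, or zero if there are none. We use the following theorem of Segre \cite{Segre}; see also \cite{BL}. For $n$ odd, a set of more than $n-\frac14\sqrt n+\frac74$ points of $\mathbb P^2(\mathbb F_n)$, no three of them collinear, lies on a smooth conic.

\begin{proposition}\label{p:finite}
Let $K$ be a finite field with $n$ elements.
\begin{enumerate}
\item If no degree is special and $n>n(h)$, then the open stratum has a $K$-rational point.
\item In the standard grading there is an $h$ with $n(h)=n+2$ whose open stratum has no $K$-rational point.
\item If $n>225$ is odd and not prime, there is such an $h$ with $n(h)=n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) As in the construction of Reed--Solomon codes, let $\zeta$ generate $K^*$ and put $t_i=\zeta^i$. If $\ell(p)>0$, then $k(p)<|W(p)|\le n-1$. So $t_1,\dots,t_{k(p)}$ are distinct, and each $\Delta_E$ is a nonzero multiple of the Vandermonde determinant of the distinct elements $\zeta^j$, $j\in E$.

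(2) Take $h=(1,2,\dots,2,0,\dots)$, with the last $2$ in degree $n+1$. A uniform matroid in that degree would give $n+2$ distinct points of $\mathbb P^1(K)$.

(3) Take $h=(1,2,3,\dots,3,2,2,0,\dots)$, with the last $3$ in degree $n-3$. Suppose $I$ is a $K$-rational point of the open stratum, and set $x=1$. Then $I_3$ is spanned by a cubic $F(z)$ with $F(0)\neq0$. Let $B=K[z]/\langle F\rangle$. We have $(S/I)_{n-3}=B$, so $1,z,\dots,z^{n-3}$ are $n-2$ points of the plane $\mathbb P(B)$, no three collinear. By Segre's theorem they lie on a smooth conic. Multiplication by $z$ sends at least five of these points to points of the conic, so it preserves the conic. It is therefore a scalar multiple of the symmetric square of an element of $\mathrm{GL}_2(K)$. Its eigenvalues are thus $\eta\theta,\eta,\eta\theta^{-1}$, where $\eta\in K^*$, and either $\theta\in K$ or $\theta^{n+1}=1$.

The images $L$ and $L'$ of $I_{n-2}$ and $I_{n-1}$ in $B$ are one-dimensional, and $L+zL\subseteq L'$. So $L=L'$ is an eigenline of $z$. Uniformity in degree $n-1$ says that $1,z,\dots,z^{n-1}$ are pairwise independent in $B/L$. Hence $z$ has order at least $n$ in $\mathrm{PGL}(B/L)$. If $\theta\in K$, this order divides $n-1$ or equals the characteristic. If $\theta\notin K$, then $L$ has eigenvalue $\eta$, and the order is that of $\theta^2$, which divides $(n+1)/2$. In each case the order is less than $n$, a contradiction.
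\end{proof}

\section{The tropical ideal of a Bia{\l}ynicki-Birula cell}\label{s:cell}

In this section we fix a monomial ideal $M\in\Hilb^h_S$ and prove Theorem~\ref{t:cell}. In place of computing minors, we bound the dimension of the set of pairs $(I,f)$ in which $f\in I_d$ has many zero coefficients.

\subsection{A parameterization of the cell}

Give $x^uy^v$ the \emph{weight} $au+bv$. Two monomials have the same degree exactly when their weights are equal and their $y$-exponents are congruent modulo $a$. For $j\geq0$, let $m_j=x^{\lambda_j}y^j$ be the monomial of $M$ with $\lambda_j$ minimal, and let $w_j$ be its weight. Note that $w_j\le w_{j-1}+b$. A monomial of weight $w$ and $y$-exponent $j$ has the same degree as some $x^rm_i$ with $r\geq0$ exactly when $i\equiv j\pmod a$ and $w_i\le w$.

\begin{definition}\label{d:chain}
An \emph{arrow} is a pair $(i,j)$ with $0\le i<j$, $i\equiv j\pmod a$, and $w_i\le w_{j-1}+b$. Its \emph{length} is $j-i$. Put $\nu(0)=0$ and
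\[
\nu(j)=\min\bigl(\{\nu(j-1)+1\}\cup\{\nu(i):(i,j)\text{ is an arrow}\}\bigr).
\]
For a degree $d$, let $j_1<\dots<j_g$ be the $y$-exponents of the monomials of $M_d$. Put $\mu_s=\min(\nu(j_1),\dots,\nu(j_s))$, and
\[
F_s=\{x^uy^v\in\Mon_d:\mu_s\le v\le j_s\}.
\]
\end{definition}

We have $\nu(j)\equiv j\pmod a$ and $0\le\nu(j)\le j$, so $|F_s|=(j_s-\mu_s)/a+1\geq s$.

Choose $R$ so that $y^R\in M$, and so that all monomials in degrees with $h(d)>0$ have $y$-exponent at most $R$. Let $X$ be the affine space with a coordinate $c_{ij}$ for each arrow with $j\le R$, and set $c_{ij}=0$ for $j>R$. Define $Q_0=1$ and
\begin{equation}\label{e:recursion}
Q_j=yQ_{j-1}+\sum_{i:\,(i,j)\text{ an arrow}}c_{ij}Q_i .
\end{equation}
Then $Q_j$ is monic of degree $j$, is divisible by $y^{\nu(j)}$, and involves only exponents congruent to $j$ modulo $a$. Let $f_j$ be the homogeneous polynomial with leading term $m_j$ and $f_j(1,y)=Q_j$. The next lemma is a variant, with redundant parameters, of the parameterizations of Evain \cite[Theorem 11]{Evain} and of Conca and Valla \cite{CV}.

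\begin{lemma}\label{l:param}
At each point of $X$, the $K[x]$-span of the $f_j$ is an ideal in $C_\prec(M)$. Every ideal in $C_\prec(M)$ arises in this way.
\end{lemma}

\begin{proof}
Homogenizing \eqref{e:recursion} in the degree of $ym_{j-1}$ gives
\begin{equation}\label{e:syzygy}
x^{\lambda_{j-1}-\lambda_j}f_j-yf_{j-1}=\sum_{i:\,(i,j)\text{ an arrow}}c_{ij}\,x^{(w_{j-1}+b-w_i)/a}f_i .
\end{equation}
So the span is closed under multiplication by $y$. Its leading monomials are the $x^rm_j$, so its initial ideal is $M$.

Conversely, given $I\in C_\prec(M)$, choose homogeneous $f_j\in I$ with leading term $m_j$, taking $f_j=yf_{j-1}$ for $j>R$. These form a $K[x]$-basis of $I$. The left side of \eqref{e:syzygy} is a homogeneous element of $I$ of $y$-degree less than $j$, so its expansion in this basis has the form of the right side.
\end{proof}

We thus have a surjective morphism $X\to C_\prec(M)$, and $C_\prec(M)$ is irreducible. After setting $x=1$, the space $I_d$ has the basis $Q_{j_1},\dots,Q_{j_g}$, whose first $s$ elements are supported in $F_s$.

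\subsection{Proof of Theorem~\ref{t:cell}}

\begin{lemma}\label{l:codim}
Let $K$ be algebraically closed. Fix $d$ with $h(d)>0$, and $1\le s\le g$. On $X'=X\times\A^{s-1}$ consider the polynomial
\[
G=Q_{j_s}+\xi_1Q_{j_1}+\dots+\xi_{s-1}Q_{j_{s-1}},
\]
and its $|F_s|-1$ coefficients at the monomials of $F_s$ other than the largest. The common zero set of any $r$ of these coefficients has codimension at least $r$ in $X'$.
\end{lemma}

\begin{proof}
Write $j=j_s$; we may assume $j>0$. We first find a coordinate subspace $\Lambda\subseteq X'$ of dimension $|F_s|-1$ on which $G=y^j$ holds only at the origin.

For each $t<s$, if $(j_t,j)$ is an arrow we set $\xi_t=0$. Otherwise we declare $(j_t,j)$ to be an arrow, with variable $c_{j_tj}=\xi_t$. Then $G$ is given by \eqref{e:recursion} for the enlarged set of arrows. In this set, a pair $i<i'\le j$ with $i\equiv i'\pmod a$ is an arrow exactly when $w_i\le w'_{i'}$. Here $w'_{i'}=w_{i'-1}+b$ for $i'<j$, and $w'_j$ is the larger of $w_{j-1}+b$ and the weight of the monomials of degree $d$. In all cases $w_{i'}\le w'_{i'}$.

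Call a set of arrows \emph{disjoint} if the corresponding open real intervals are pairwise disjoint. For a set $\cA$ of arrows in $[0,j]$, put
\[
G_{\cA}=\sum_{\substack{\mathcal P\subseteq\cA\\ \mathcal P\text{ disjoint}}}\ \prod_{(i,i')\in\mathcal P}c_{ii'}\,y^{i-i'} .
\]
This is a polynomial in $y^{-1}$ with constant term $1$. Expanding the recursion, as in \cite[Lemma 4.12]{HM}, shows that $G$ restricts to $y^jG_{\cA}$ on the coordinate subspace indexed by $\cA$. Call $\cA$ \emph{good} if $G_{\cA}=1$ only at the origin of this subspace. If two good sets lie in intervals with disjoint interiors, then their union is good, because its polynomial is the product of their polynomials.

We claim that for each arrow $(i,i')$ of length $na$ there is a good set of $n$ arrows inside $[i,i']$. We use induction on $n$. Let $i''$ be the largest element of $\{i,i+a,\dots,i'-a\}$ with $w_{i''}\geq w_i$. Either $i''=i$, or $(i,i'')$ is an arrow, since $w_i\le w_{i''}\le w'_{i''}$. Either $i''+a=i'$, or $(i''+a,i')$ is an arrow, since $w_{i''+a}<w_i\le w'_{i'}$. By induction there is a good set $\cA$ of $n-1$ arrows, each inside $[i,i'']$ or $[i''+a,i']$. The degree of $G_{\cA}$ in $y^{-1}$ is at most $(n-1)a$. Adding the arrow $(i,i')$ to $\cA$ adds the single term $c_{ii'}y^{-na}$ to $G_{\cA}$, so the resulting set is good. This proves the claim.

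By the definitions of $\nu$ and $\mu_s$, the largest total length of a disjoint set of arrows in $[0,j]$ is now $j-\mu_s$. Applying the claim to each arrow of such a set gives a good set of $(j-\mu_s)/a=|F_s|-1$ arrows. We let $\Lambda$ be its coordinate subspace.

Now give $c_{ii'}$ degree $i'-i$ and $\xi_t$ degree $j-j_t$. These degrees are positive, and the coefficients of $G$ are homogeneous for them. So each irreducible component $Z$ of the zero set in the statement contains the origin. Cutting $Z$ by the linear equations of $\Lambda$ and by the remaining $|F_s|-1-r$ coefficients leaves only the origin. This uses $\dim X'-r$ equations, so $\dim Z\le\dim X'-r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cell}]
If $h(d)=0$, then $|\Mon_d|=g$, and both independence and \eqref{e:nested} say that $E=\emptyset$. So we consider the finitely many $d$ with $h(d)>0$.

If $|F_s\setminus E|<s$, then some nonzero combination of $Q_{j_1},\dots,Q_{j_s}$ is supported in $E$. Thus \eqref{e:nested} is necessary for independence, for every $I\in C_\prec(M)$. It follows that the ideals with the stated matroids form an open subset of $C_\prec(M)$.

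Over the algebraic closure of $K$, Lemma~\ref{l:codim} shows that the locus where $G$ has at least $s$ zero coefficients in $F_s$ has dimension at most $\dim X'-s=\dim X-1$. Its image in $X$ is therefore not dense. So on a nonempty open subset of $X$ the following holds for all $d$ and $s$: each $f\in I_d$ with leading $y$-exponent $j_s$ has at most $s-1$ zero coefficients in $F_s$. If $E$ is dependent for such an $I$, then $E$ contains the support of some nonzero $f\in I_d$. Its leading exponent is some $j_s$, and so $|F_s\setminus E|\le s-1$. This proves the description of the matroids. When $K$ is infinite, the open subset of $X$ has a $K$-rational point.

The monomials of $\inn_{\opp}(I)_d$ are the $\prec$-least elements of the circuits of $\cM(I_d)$. So $M^\sharp$ is determined by the sets $F_s$, and does not depend on $K$. The two initial ideals of a nonmonomial ideal are distinct \cite[\S2]{HM}. Hence $M^\sharp=M$ only when $C_\prec(M)$ is a point, and this happens only for $M=M^+$ (\cite{Evain}, \cite[\S3]{MSmith}). For all other $M$, the rational point just found lies in $E(M,M^\sharp)$ and gives an edge.
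\end{proof}

\subsection{Discussion of the additional edges}

\begin{corollary}\label{c:adjacent}
Let $K$ be infinite. If $a=1$, then every monomial ideal $M\neq M^+$ in $\Hilb^h_S$ is adjacent to $M^+$ in $G_N(K)$. If $b=1$, then every monomial ideal $M\neq M^-$ is adjacent to $M^-$.
\end{corollary}

\begin{proof}
If $a=1$, every pair $(j-1,j)$ is an arrow. So $\nu=0$, and each $F_s$ is an initial segment of $\Mon_d$. By \eqref{e:nested}, the complement of the $g$ least monomials is independent, so these $g$ monomials span $M^\sharp_d$. Hence $M^\sharp=M^+$. The second statement follows by symmetry.
\end{proof}

For the standard grading in characteristic zero, this can also be deduced from the theory of generic initial ideals. Our last two examples show that $M^\sharp$ can differ from $M^+$, and that Theorem~\ref{t:spine} does not extend to the additional edges.

\begin{example}
Let $(a,b)=(2,3)$ and $M=\langle x^7,x^3y,xy^2,y^4\rangle$. Here $w_0=14$ and $w_1=9$, so $(0,2)$ is not an arrow and $\nu(2)=2$. In degree $8$ we get $F_1=\{xy^2\}$, so $M^\sharp_8$ is spanned by $xy^2$. On the other hand, $\langle x^4,y^3\rangle$ has the same Hilbert function as $M$, so $M^+_8$ is spanned by $x^4$.
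\end{example}

\begin{example}
Let $K$ be finite, let $m=(|K|^2)!$, and take $M=\langle x^m,y^2\rangle$ in the standard grading. Then $M^+$ contains $x^2$ but not $y^m$. A $K$-rational point of $E(M,M^+)$ would be an ideal $I=\langle x^m,f\rangle$ with $f=y^2+c_1xy+c_2x^2$ and $c_2\neq0$. Then $z$ is a unit in the ring $K[z]/\langle f(1,z)\rangle$, which has $|K|^2$ elements, so $z^m=1$ there. Thus $f$ divides $y^m-x^m$, and $y^m\in I$, a contradiction. So Corollary~\ref{c:adjacent} fails over every finite field.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} K.~Altmann and B.~Sturmfels, \emph{The graph of monomial ideals}, J. Pure Appl. Algebra \textbf{201} (2005), 250--263.

\bibitem{BL} S.~Ball and M.~Lavrauw, \emph{Planar arcs}, J. Combin. Theory Ser. A \textbf{160} (2018), 261--287.

\bibitem{CV} A.~Conca and G.~Valla, \emph{Canonical Hilbert--Burch matrices for ideals of $k[x,y]$}, Michigan Math. J. \textbf{57} (2008), 157--172.

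\bibitem{Evain} L.~Evain, \emph{Irreducible components of the equivariant punctual Hilbert schemes}, Adv. Math. \textbf{185} (2004), 328--346.

\bibitem{HS} M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem{HM} M.~Hering and D.~Maclagan, \emph{The $T$-graph of a multigraded Hilbert scheme}, Exp. Math. \textbf{21} (2012), 280--297.

\bibitem{LW} N.~Loehr and G.~Warrington, \emph{A continuous family of partition statistics equidistributed with length}, J. Combin. Theory Ser. A \textbf{116} (2009), 379--403.

\bibitem{MR} D.~Maclagan and F.~Rinc\'on, \emph{Tropical ideals}, Compos. Math. \textbf{154} (2018), 640--670.

\bibitem{MSil} D.~Maclagan and R.~Silversmith, \emph{The spine of the $T$-graph of the Hilbert scheme of points in the plane}, arXiv:2111.00819.

\bibitem{MSmith} D.~Maclagan and G.~G.~Smith, \emph{Smooth and irreducible multigraded Hilbert schemes}, Adv. Math. \textbf{223} (2010), 1608--1631.

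\bibitem{Oxley} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Segre} B.~Segre, \emph{Introduction to Galois geometries}, Atti Accad. Naz. Lincei Mem. \textbf{8} (1967), 133--236.

\bibitem{Silversmith} R.~Silversmith, \emph{The matroid stratification of the Hilbert scheme of points on $\mathbb P^1$}, arXiv:1911.03569.

\end{thebibliography}

\end{document}
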